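\documentclass[eqsecnum,amsmath,aps,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\def\O{{\rm O}}
\newcommand{\E}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\vskip 0.3cm\noindent{\bf #1}}
\newcommand{\point}[1]{\vskip 0.2cm\noindent(#1)}

\begin{document}
\title{On the lifetime of planetary systems in general relativistic celestial mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since Laplace and Lagrange, the stability of planetary systems has been a central problem of
celestial mechanics. General relativity changes it in two ways: perihelia precess, and
gravitational radiation removes orbital energy. We determine the resulting stability time for the
2.5 post-Newtonian equations of any number of planets with masses of order $\mu$, without
excluding resonant initial data. Suppose first that the angular momentum deficit is too small for
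the orbits to cross, and that the speed of light $c$ is not exponentially large in a power of
$1/\mu$. Then the time needed to change the semi-major axes by a given small amount is bounded
above and below by constant multiples of $c^5/\mu$. If $\mu c^4$ is below a negative power of
$\ln c$, the same time scale governs, up to a logarithmic factor, both the semi-major axes and the
eccentricities of arbitrary non-crossing orbits, at any mutual inclination. The lower bounds
follow from Nekhoroshev-type estimates which are uniform in $c$ and allow an arbitrary bounded
force, possibly dissipative or nonlocal in time. Without such a force the eccentricities are
stable for exponentially long times.
\end{abstract}

\maketitle

\section{Introduction}

In the eighteenth century Laplace and Lagrange found that the semi-major axes of the planets have
no secular variation at first order in the masses. A century later Poincar\'e \cite{Poincare}
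showed that the underlying series cannot be trusted for unlimited times, and two rigorous
substitutes eventually emerged. The theorem of Arnold \cite{Arnold}, completed in Refs.
\cite{Fejoz,CP}, yields a set of quasi-periodic motions of positive measure. The theorem of
Nekhoroshev \cite{Nek}, developed by Niederman \cite{Nied} (cf. Refs. \cite{BN,Pinzari}), keeps
the semi-major axes nearly constant for exponentially long times, for all initial data such that
conservation of angular momentum prevents the orbits from crossing. Outside that regime the
eccentricities may undergo the large oscillations found by Lidov and Kozai \cite{Lidov,Kozai},
and Clarke, Fejoz and Guardia \cite{CFG} have constructed motions in which a semi-major axis
changes greatly.

All these theorems are Newtonian. Battista, Esposito and Dell'Agnello \cite{BED} have reviewed the
relativistic $N$-body problem, from the formalism of Damour, Soffel and Xu \cite{DSX} to the
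equations of Einstein, Infeld and Hoffmann \cite{EIH} and Brumberg's radiating three-body
solutions \cite{Brumberg}. They conclude that stability is an open problem in general relativity
and regard the nonlocal terms in the equations of motion as a major obstacle. Relativity acts
here in two opposite directions. Perihelion precession is known, from averaged models and
simulations, to suppress the growth of eccentricities \cite{HTT,MAMW,BA}. Radiation, on the other
hand, shrinks the orbits \cite{Peters} and carries the system across resonances, in which it may
be captured \cite{SM,Yang}.

The closest rigorous results known to us are the following. Bambusi and Fus\`e \cite{BF}, using
the work of Fass\`o \cite{Fasso}, proved exponential stability of both actions of one particle in
a fixed central potential under Hamiltonian perturbations. Their hypothesis excludes the Kepler
potential, of which relativity is a small deformation. Celletti and Lhotka \cite{CL} obtained
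stability times with dissipation, but their equations contain a drift term chosen to cancel the
mean and resonant dissipative terms in the equations for the actions. Multifrequency averaging
\cite{Neishtadt} allows general forces, but discards a set of initial data and does not
distinguish the weak radiation reaction from the much stronger mutual attraction of the planets.

In this paper we prove lower and upper bounds for the stability time of the radiating planetary
system, valid for every initial datum in the regions considered. The lower bounds use only the
size of the non-Hamiltonian terms, so that their nonlocality is irrelevant. Section II sets up the
equations, Sec. III constructs the relativistic actions, and Sec. IV states the two theorems.
Section V builds approximate integrals, which are applied to the semi-major axes in Sec. VI and to
the eccentricities in Sec. VII. The energy loss and the lifetime are studied in Sec. VIII, and open
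problems are collected in Sec. IX.

\section{The monopole model with radiation reaction}

We consider nonspinning bodies $A=0,1,\dots,n$, with positions ${\bf y}_A$, momenta
$M_A{\bf u}_A$ and masses $M_0=1$, $M_i=\mu m_i$, where the $m_i>0$ are fixed. Newton's constant
is set to one and the orbital radii are of order one. Thus $1/c$ measures the orbital speeds in
units of the speed of light, and we put $\eps\equiv c^{-2}$. In Arnowitt-Deser-Misner coordinates
the conservative Hamiltonian through second post-Newtonian (2PN) order is
${\cal H}={\cal H}_N+\eps{\cal H}_1+\eps^2{\cal H}_2$, where ${\cal H}_N$ is Newtonian and
\begin{equation}
\begin{split}
{\cal H}_1=&-\frac18\sum_A M_Au_A^4-\frac14\sum_A\sum_{B\neq A}\frac{M_AM_B}{r_{AB}}
\left[6u_A^2-7{\bf u}_A\cdot{\bf u}_B-({\bf n}_{AB}\cdot{\bf u}_A)({\bf n}_{AB}\cdot{\bf u}_B)\right]\\
&+\frac12\sum_A\sum_{B\neq A}\sum_{B'\neq A}\frac{M_AM_BM_{B'}}{r_{AB}r_{AB'}}
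\end{split}
\end{equation}
generates the Einstein-Infeld-Hoffmann dynamics. Here $r_{AB}{\bf n}_{AB}={\bf y}_A-{\bf y}_B$,
with ${\bf n}_{AB}$ a unit vector. Heinze, Sch\"afer and Br\"ugmann \cite{HSB1,HSB2} have given
${\cal H}_2$ in closed form for any number of bodies. It is invariant under translations and
rotations, and it is a polynomial in the $M_A$ and ${\bf u}_A$ whose coefficients are analytic away
from collisions.\footnote{The only transcendental term in Ref. \cite{HSB2} is proportional to
$V\arctan(V/D)$, where $V$ is six times the volume of the tetrahedron spanned by four bodies and
$D>0$ is a polynomial in their distances. Being even in $V$, it is analytic at coplanar
configurations too.}

We set the total momentum to zero and use the canonical variables
${\bf x}_i={\bf y}_i-{\bf y}_0$, ${\bf p}_i=m_i{\bf u}_i$, collectively denoted by
$z\in\mathbb R^{6n}$. Since ${\bf u}_0=-\mu\sum_i{\bf p}_i$, the Hamiltonian $H={\cal H}/\mu$
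takes the form
\begin{equation}
H=\sum_{i=1}^n m_i\,{\sf h}({\bf x}_i,{\bf p}_i/m_i)+\mu f(z).
\label{H}
\end{equation}
The function ${\sf h}$ is the second-order Taylor polynomial in $\eps$ of the Schwarzschild
Hamiltonian in isotropic coordinates ($r=|{\bf x}|$),
\begin{equation}
\frac1\eps\left\{\frac{1-\eps/(2r)}{1+\eps/(2r)}
\left[1+\frac{\eps u^2}{(1+\eps/(2r))^4}\right]^{1/2}-1\right\}
=\frac{u^2}{2}-\frac1r-\eps\left(\frac{u^4}{8}+\frac{3u^2}{2r}-\frac{1}{2r^2}\right)+\O(\eps^2).
\label{Schw}
\end{equation}
The function $f$ is rotation invariant. It is holomorphic and bounded, uniformly in small $\mu$
and $\eps$, on a complex neighbourhood of each compact set of collision-free states. We use
nothing else about $f$, and ${\sf h}$ may equally be the full function (\ref{Schw}) or any of its
Taylor polynomials of positive degree. The 1PN model and local conservative corrections of higher
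order are therefore covered as well.

Let $X_H$ be the Hamiltonian vector field, so that $\dd g\cdot X_H=\{g,H\}$. We study the equations
\begin{equation}
\dot z=X_H(z)+R(t),\qquad |R(t)|\le\delta .
\label{eom}
\end{equation}
The force $R$ is any continuous function of time along the solution, and may depend on its whole
history. Solutions are continued as long as they remain in the region under study.

The leading radiation reaction \cite{JS,BD} is expressed through the second and third Newtonian
time derivatives of the quadrupole moment, divided by $\mu$,
\begin{equation}
Q^{(2)}_{jk}=\frac2\mu\Biggl[\sum_AM_Au_A^{\langle j}u_A^{k\rangle}
-\sum_{A<B}\frac{M_AM_B}{r_{AB}}n_{AB}^{\langle j}n_{AB}^{k\rangle}\Biggr],
\qquad Q^{(3)}_{jk}=\{Q^{(2)}_{jk},{\cal H}_N/\mu\}.
\end{equation}
Angular brackets denote the symmetric trace-free part, and both tensors are regular at $\mu=0$.
The reactive Hamiltonian is $\mu Q^{(3)}_{jk}(t)Q^{(2)}_{jk}(z)/(5c^5)$, where the first tensor is
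not differentiated in forming Hamilton's equations. It conserves the total momentum and yields
\begin{equation}
R_{2.5}=\frac{\mu}{5c^5}\,Q^{(3)}_{jk}\,X_{Q^{(2)}_{jk}} .
\label{R25}
\end{equation}
The 2.5PN equations are thus Eq. (\ref{eom}) with $R=R_{2.5}$ and $\delta=\O(\mu c^{-5})$.

\section{Relativistic Delaunay actions}

We first consider one planet, on a compact set of elliptic Keplerian states with
${\sf G}\equiv|{\bf x}\times{\bf u}|>0$, and take $\eps$ small. The equation ${\sf h}=E$ has the
analytic solution
\begin{equation}
u^2=P(r,E)=2E+\frac2r+\eps\left(E^2+\frac{8E}{r}+\frac{6}{r^2}\right)+\O(\eps^2).
\end{equation}
Take a contour in ${\rm Re}\,r>0$ surrounding the two Keplerian turning points. By Rouch\'e's
theorem it encloses exactly two zeros of $P-{\sf G}^2/r^2$, so that the square root of this
function is single valued on it. The radial action
\begin{equation}
I_r=\frac{1}{2\pi}\oint\sqrt{P-\frac{{\sf G}^2}{r^2}}\,\dd r
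=\frac{1+4\eps E}{\sqrt{-2E-\eps E^2}}-\sqrt{{\sf G}^2-6\eps}+\O(\eps^2)
\label{Ir}
\end{equation}
is therefore analytic in $(E,{\sf G},\eps)$, even at circular orbits, where the zeros merge. It is
non-negative on real motions. The last expression is Sommerfeld's integral (cf. Ref. \cite{DS}).

Regard ${\sf L}\equiv I_r+{\sf G}$ as a function on phase space. It commutes with ${\sf G}$, whose
flow is a $2\pi$-periodic rotation about the angular momentum. The flow of $I_r$ for time $2\pi$
consists of the flow of ${\sf h}$ for the radial period $2\pi\,\partial I_r/\partial E$, followed
by a rotation through $2\pi\,\partial I_r/\partial{\sf G}$, which is minus the angle swept in that
period. It is thus the identity on noncircular orbits, and by continuity on circular ones.

For the whole system we put $L_i=m_i{\sf L}({\bf x}_i,{\bf p}_i/m_i)$,
$G_i=|{\bf x}_i\times{\bf p}_i|$, $I=(L,G)\in\mathbb R^d$ and $d=2n$. These functions generate an
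analytic symplectic action $\Phi^\theta$ of the torus $\mathbb T^d$, and $G_i\le L_i$. Solving Eq.
(\ref{Ir}) for $E$ gives $H=h(I)+\mu f$, where
\begin{equation}
h(I)=h_0(L)+\eps\sum_i m_i^5\left(\frac{15}{8L_i^4}-\frac{3}{L_i^3G_i}\right)+\O(\eps^2),
\qquad h_0(L)=-\sum_i\frac{m_i^3}{2L_i^2}.
\label{h}
\end{equation}
We define semi-major axes and eccentricities by $a_i=(L_i/m_i)^2$ and $e_i^2=1-G_i^2/L_i^2$. These
quantities differ from their osculating values by $\O(\eps)$. The non-crossing region is
\begin{equation}
{\cal A}=\left\{I:\ 0<G_i\le L_i,\quad a_i(1+e_i)<a_{i+1}(1-e_{i+1})\right\}.
\end{equation}

Fix a compact convex set ${\cal D}\subset{\cal A}$. Within a small fixed neighbourhood of the
states whose Keplerian actions lie in ${\cal D}$, let $W$ be the set on which $I\in{\cal D}$. It is
compact, collision free and invariant under $\Phi$. By compactness and analyticity in $\eps$, there
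is $\sigma\in(0,1]$ such that $h$ and
\begin{equation}
F(\theta,w)\equiv f(\Phi^\theta w)
\end{equation}
are holomorphic and uniformly bounded within complex distance $2\sigma$ of ${\cal D}$, of $W$, and
of the real axis in each $\theta_j$. From now on $C$, $C_1$, $C_2$, $\kappa$ and $b$ are positive
constants depending only on $n$, the $m_i$, ${\cal D}$ and these bounds. The values of $C$ and
$\kappa$ may change from line to line.

The frequency vector is $\omega=\nabla h=(\partial_Lh,\eps\nu)$, where $\eps\nu$ collects the
precession rates. Equation (\ref{h}) gives
\begin{equation}
{\sf A}\equiv-h''=\begin{pmatrix}{\sf A}_1&\eps{\sf B}\\ \eps{\sf B}^T&\eps{\sf A}_2\end{pmatrix},
\quad {\sf A}_1={\rm diag}\,\frac{3m_i^3}{L_i^4}+\O(\eps),\quad
{\sf A}_2={\rm diag}\,\frac{6m_i^5}{L_i^3G_i^3}+\O(\eps),
\label{A}
\end{equation}
with ${\sf B}$ bounded. Both ${\sf A}_1$ and ${\sf A}_2$ are positive, so for small $\eps$
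\begin{equation}
(\xi,\zeta)\cdot{\sf A}(\xi,\zeta)\ge\kappa\left(|\xi|^2+\eps|\zeta|^2\right).
\label{conv}
\end{equation}
Relativity thus makes $h$ strictly concave in all $2n$ actions, although only weakly so in $G$. The
increments between two points of ${\cal D}$ obey $\Delta\omega=-\bar{\sf A}\Delta I$, where the bar
denotes the average along the segment joining them, and $\bar{\sf A}$ has the same block structure
and positivity. Its two block rows imply, for small $\eps$,
\begin{equation}
|\Delta G|\le C\left(|\Delta\nu|+|\Delta L|\right),\qquad
|\Delta L|+\eps|\Delta G|\le C|\Delta\omega| .
\label{inv}
\end{equation}

\section{Stability estimates and lifetime}

We put $\beta=1/(6n+4)$ and $\ell=(n+3)^3$. These exponents are not meant to be optimal.

\head{Theorem 1.} {\it Let $\mu$ and $\eps$ be positive and sufficiently small, independently of
each other, and let $\delta\ge0$. Every solution of Eq. (\ref{eom}) which stays in $W$ during
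$[0,t]$ satisfies
\begin{equation}
|L(t)-L(0)|\le C\left[(\mu+\eps)^\beta+\left(\delta+\mu\,\E^{-b(\mu+\eps)^{-\beta}}\right)t\right].
\label{T1a}
\end{equation}
Moreover, for every integer $K\ge1$, with $\gamma\equiv\delta+\mu\E^{-bK}$,}
\begin{equation}
|L(t)-L(0)|\le CK^\ell\left(\sqrt\mu+\gamma t\right),\qquad
|G(t)-G(0)|\le CK^\ell\left(c^2\sqrt\mu+\gamma t\right).
\label{T1b}
\end{equation}

\vskip 0.2cm
The second theorem no longer assumes that the solution stays in $W$. It involves the angular
momentum deficit ${\cal C}=\sum_iL_i-|\sum_i{\bf x}_i\times{\bf p}_i|$ and the simplex
\begin{equation}
S=\Bigl\{I:\ L=L(0),\ \ G_i\le L_i,\ \ \sum_i(L_i-G_i)\le{\cal C}(0)\Bigr\}.
\end{equation}
The inclusion $S\subset{\cal A}$ says that the deficit cannot produce a crossing, which is the
stability criterion of Laskar and Petit \cite{LP}. We say that a set lies in ${\cal D}$ with margin
$\eta_1$ if ${\cal D}$ contains all points with $G_i\le L_i$ within distance $\eta_1$ of it. Any
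point or simplex in ${\cal A}$ has this property for suitable ${\cal D}$ and $\eta_1$.

\head{Theorem 2.} {\it Fix $\eta_1,C_0>0$ and let $|R-R_{2.5}|\le C_0\mu c^{-6}$. There are
$\eta_0$ and $C$, depending also on $\eta_1$ and $C_0$, such that the following holds whenever
$C(\mu+\eps)^\beta\le\eta\le\eta_0$.

\point{A} Let $S$ lie in ${\cal D}$ with margin $\eta_1$, and let $C\ln c\le\mu^{-\beta}$. Then the
solution stays in $W$ up to the first time $T$ at which $|L(T)-L(0)|=\eta$, and
\begin{equation}
\frac{\eta}{C}\,\frac{c^5}{\mu}\le T\le C\eta\,\frac{c^5}{\mu}.
\end{equation}

\point{B} Let $I(0)$ lie in ${\cal D}$ with margin $\eta_1$, and let
$C(\ln c)^\ell c^2\sqrt\mu\le\eta$. Then the solution stays in $W$ up to the first time $T$ at
which $|I(T)-I(0)|=\eta$, and}
\begin{equation}
\frac{\eta}{C(\ln c)^\ell}\,\frac{c^5}{\mu}\le T\le C\eta\,\frac{c^5}{\mu}.
\end{equation}

\vskip 0.2cm
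Several remarks are in order.

\point{i} No hypothesis is made on phases or on commensurabilities. Case (A) is the relativistic
counterpart of the regime of Refs. \cite{Nek,Nied}, and covers $\mu\gg c^{-2}$ as well as
$\mu\ll c^{-2}$. Case (B) allows all inclinations and all non-crossing eccentricities. It has no
Newtonian counterpart, since for $c=\infty$ the Lidov-Kozai mechanism changes the eccentricities in
a time of order $1/\mu$.

\point{ii} For $\delta=0$, in particular for the Einstein-Infeld-Hoffmann equations, choose
$K=\lceil(\mu c^4)^{-1/(4\ell)}\rceil$. If $\mu c^4$ is small and $I(0)$ lies in ${\cal D}$ with a
fixed margin, Eq. (\ref{T1b}) and continuity give
\begin{equation}
|I(t)-I(0)|\le C(\mu c^4)^{1/4}\qquad{\rm for}\qquad
0\le t\le\mu^{-1}\exp\left[\tfrac b2(\mu c^4)^{-1/(4\ell)}\right].
\end{equation}
At fixed $c$, and away from circular orbits, better exponents follow from the inequality
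(\ref{conv}) and Ref. \cite{Fasso}. Theorem 1 adds the uniformity in $c$, with the explicit small
parameter $\mu c^4$, and the force $R$.

\point{iii} Concavity and analyticity alone cannot remove the logarithm in case (B). Consider the
model $H=-L^2/2-\eps G^2/2+\mu\E^{-j}\cos\phi$, with $\phi=\theta_1+j\theta_2$ and a constant force
$\delta$ added to $\dot L$. The perturbation is $\O(\mu)$ in the strip $|{\rm Im}\,\theta_i|<1$,
uniformly in $j$. For $j=\lfloor\ln(\mu/\delta)\rfloor$ there is a solution locked in resonance,
\begin{equation}
L+\eps jG=0,\qquad \mu\E^{-j}\sin\phi=-\frac{\delta}{1+\eps j^2},\qquad
\dot G=-\frac{j\delta}{1+\eps j^2}.
\end{equation}
When $\delta=\mu c^{-5}$, the action $G$ drifts at a rate asymptotic to $5\delta\ln c$.

\section{Approximate integrals}

Angle variables are singular at circular orbits, and we avoid them by variation of constants. Given
a solution in $W$, put $J=I(z)$, $\theta=\int\omega(J)\,\dd t$ and $w=\Phi^{-\theta}z\in W$. The
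maps $\Phi^\theta$ are symplectic with bounded derivatives, and
$\partial F/\partial\theta_j=\{f,I_j\}\circ\Phi^\theta$. Therefore
\begin{equation}
\dot\theta=\omega(J),\qquad \dot J=-\mu\,\partial_\theta F+\O(\delta),\qquad
\dot w=\mu X_{F(\theta,\cdot)}+\O(\delta).
\end{equation}
Up to the errors shown, these are Hamilton's equations for $\hat H=h(J)+\mu F(\theta,w)$ on the
product space, in which $(\theta,J)$ are canonical variables independent of $w$. Along this lifted
curve every function $Y$ obeys
\begin{equation}
\dot Y=\{Y,\hat H\}+\O(\delta|\nabla Y|).
\label{Ydot}
\end{equation}

Let $Z_K$ be the set of nonzero integer vectors of Euclidean length at most $K$, and let
$\Pi_\Lambda$ be the orthogonal projection on a linear subspace $\Lambda$. We call a vector
$\omega$ {\it $(\alpha,K)$-nonresonant modulo $\Lambda$} if $|k\cdot\omega|\ge\alpha$ for all
$k\in Z_K\setminus\Lambda$. The next result is a form of the standard resonant normal form
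\cite{Nek,BGG,Poschel}. We prove it because we need its uniformity in $\eps$ and a gradient bound.

\head{Lemma 1.} {\it Let $C_1K^{3/2}\sqrt\mu\le\alpha\le1$, with $C_1$ large enough. Let
${\cal B}$ be the set of $J\in{\cal D}$ at which $\omega(J)$ is $(\alpha,K)$-nonresonant modulo
$\Lambda$. For each unit vector $v\perp\Lambda$ there is a function $\Psi$ such that, on
$\mathbb T^d\times{\cal B}\times W$,
\begin{equation}
|\Psi-v\cdot J|\le\frac{C\mu}{\alpha},\qquad|\nabla(\Psi-v\cdot J)|\le\frac{CK\mu}{\alpha^2},
\qquad|\{\Psi,\hat H\}|\le C\mu\E^{-bK}.
\label{Psi}
\end{equation}
Consequently, on every time interval of length $\Delta t$ during which $I\in{\cal B}$,}
\begin{equation}
|\Pi_{\Lambda^\perp}\Delta I|\le C(\alpha+\gamma\Delta t).
\label{drift}
\end{equation}

\noindent{\it Proof.} Choose $\rho=\alpha/(CK)\le\sigma$ so that $|k\cdot\omega(J)|\ge\alpha/2$
for $k\in Z_K\setminus\Lambda$ and complex $J$ within $\rho$ of ${\cal B}$. For
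$g=\sum_kg_k(J,w)\E^{ik\cdot\theta}$ and $0<s\le1$, define
\begin{equation}
\|g\|_s=\sum_k\E^{s\sigma|k|_1}\sup\left\{|g_k|:\ {\rm dist}(J,{\cal B})<s\rho,\
{\rm dist}(w,W)<s\sigma\right\},
\end{equation}
where $|k|_1=\sum_j|k_j|$. Then $\|F\|_1\le F_0$ for a constant $F_0$. Cauchy's inequalities give,
for $s''<s'\le s$,
\begin{equation}
\|\{g,\chi\}\|_{s''}\le\frac{C\|g\|_{s'}\|\chi\|_s}{\rho\,(s'-s'')(s-s'')}.
\end{equation}
Write $D_\chi=\{\cdot,\chi\}$. Applying this bound $j$ times with steps $\tau/j$, and using
$j^j\le\E^jj!$, we obtain
\begin{equation}
\frac{1}{j!}\|D_\chi^jg\|_{s-\tau}\le\vartheta^j\|g\|_s,\qquad
\vartheta=\frac{C\|\chi\|_s}{\rho\tau^2}.
\label{Lie}
\end{equation}

Let $\tau=1/(4K)$ and $s_l=1-l\tau$. Starting from $\hat H_0=\hat H$, we construct
$\hat H_l=h+g_l+f_l$ for $l\le K$, where $f_l$ contains only harmonics in $Z_K\setminus\Lambda$,
$g_l$ contains none of them, and
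\begin{equation}
\|f_l\|_{s_l}\le\mu F_0\E^{-l},\qquad\|g_l\|_{s_l}\le\mu F_0\sum_{j=0}^l\E^{-j}\le2\mu F_0 .
\end{equation}
Given $\hat H_l$, set $\chi_l=\sum_kf_{l,k}\E^{ik\cdot\theta}/(ik\cdot\omega)$ and
$D_l=D_{\chi_l}$. Then $D_lh=-f_l$ and $\|\chi_l\|_{s_l}\le2\mu F_0\E^{-l}/\alpha$. The
corresponding parameter in Eq. (\ref{Lie}) is
$\vartheta_l\le CK^3\mu\alpha^{-2}\E^{-l}\le C\E^{-l}/C_1^2$. We define
\begin{equation}
\hat H_{l+1}=\E^{D_l}\hat H_l=h+g_l+{\cal R}_l,\qquad
{\cal R}_l=(\E^{D_l}-1)(g_l+f_l)-\sum_{j\ge2}\frac{D_l^{j-1}f_l}{j!}.
\end{equation}
For large $C_1$ we have $\|{\cal R}_l\|_{s_{l+1}}\le8\mu F_0\vartheta_l\le\mu F_0\E^{-l-1}$.
Sorting the harmonics of ${\cal R}_l$ completes the induction.

Each harmonic of $g_K$ either lies in $\Lambda$, so that $v\cdot k=0$, or has $|k|>K$. Since
$s_K=3/4$, it follows that
\begin{equation}
\|\{v\cdot J,\hat H_K\}\|_{1/2}=\|v\cdot\partial_\theta(g_K+f_K)\|_{1/2}\le C\mu\E^{-\sigma K/8}.
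\end{equation}
Now put $\Psi=\E^{-D_0}\cdots\E^{-D_{K-1}}(v\cdot J)$. This product of operators preserves Poisson
brackets and maps $\hat H_K$ to $\hat H$. By Eq. (\ref{Lie}), it and its partial products have norm
at most $\prod_l(1+2\vartheta_l)\le2$ from $\|\cdot\|_{1/2}$ to $\|\cdot\|_{1/4}$. This proves the
third bound in Eq. (\ref{Psi}) for any $b\le\sigma/8$. Since
$D_l(v\cdot J)=-v\cdot\partial_\theta\chi_l$, we also have
$\|(\E^{-D_l}-1)(v\cdot J)\|_{1/2}\le C\|\chi_l\|_{3/4}$. A telescopic sum yields
$\|\Psi-v\cdot J\|_{1/4}\le C\mu/\alpha$, and Cauchy's inequalities give the gradient bound.
Finally, $\mu/\alpha\le\alpha$ and $|\nabla\Psi|\le C$, so Eq. (\ref{drift}) follows by integrating
Eq. (\ref{Ydot}) with $Y=\Psi$. $\square$

\section{Drift of the semi-major axes}

We now prove Eq. (\ref{T1a}), using Lochak's approximation by periodic frequencies \cite{Lochak}.
Conservation of energy, on which his argument relies, is lost here. It is replaced by a function
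whose gradient is small near the periodic frequency, so that the force changes it only slowly.

Let $K=\lfloor(\mu+\eps)^{-\beta}\rfloor$, which is large, and fix a time $t_0$. By Dirichlet's
theorem there are an integer $1\le q\le K^{2n}$ and a vector $\omega^*\in q^{-1}\mathbb Z^n$ with
$|\nabla h_0(L(t_0))-\omega^*|\le\sqrt n/(qK^2)$. The map $\nabla h_0=(m_i^3/L_i^3)_i$ is a
diffeomorphism of the positive orthant. Hence $\omega^*=\nabla h_0(L^*)$, where
$|L(t_0)-L^*|\le C/(qK^2)$. Put
\begin{equation}
\alpha=\frac{1}{2q},\qquad\varrho=\frac{1}{C_2qK},\qquad v=(\omega^*,0),\qquad\Lambda=v^\perp .
\end{equation}
An integer vector $k\notin\Lambda$ has $|k\cdot v|\ge1/q$. As long as $|L-L^*|\le\varrho$, we have
$|\omega-v|\le C(\varrho+\eps)$. Since $\eps\le\varrho$ for large $K$, a large fixed $C_2$ makes
$\omega$ $(\alpha,K)$-nonresonant modulo $\Lambda$. The inequality $\mu+\eps\le K^{-6n-4}$ also
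ensures the hypothesis of Lemma 1, together with
\begin{equation}
\eps+\mu+\frac\mu\alpha\le\frac{C\varrho^2}{K},\qquad\frac{K\mu}{\alpha^2}\le C\varrho .
\end{equation}
Let $\Psi$ be the function of Lemma 1 for $v/|v|$, multiplied by $|v|$, and define
$Y=\Psi-\hat H+h_0(L^*)-\omega^*\cdot L^*$. While $|L-L^*|\le\varrho$,
\begin{equation}
Y=\left[h_0(L^*)+\omega^*\cdot(L-L^*)-h_0(L)\right]+\O(\varrho^2/K),\qquad|\nabla Y|\le C\varrho .
\end{equation}
By concavity, the square bracket lies between $\kappa|L-L^*|^2$ and $C|L-L^*|^2$. Equation
(\ref{Ydot}) and the bound $1/\varrho\le C_2K^{2n+1}$ give
\begin{equation}
|\dot Y|\le C\left(\mu\E^{-bK}+\varrho\delta\right)\le C\varrho\gamma',\qquad
\gamma'\equiv\delta+\mu\E^{-bK/2}.
\end{equation}

At time $t_0$ we have $|L-L^*|<\varrho$ and $Y\le C\varrho^2/K$. If $|L-L^*|$ first reaches
$\varrho$ at time $t_1$, then $Y(t_1)-Y(t_0)\ge\kappa\varrho^2/2$, whence
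\begin{equation}
|L(t_1)-L(t_0)|\le2\varrho\le C\gamma'(t_1-t_0).
\end{equation}
We repeat the construction from $t_1$. As $\varrho$ is bounded below, finitely many steps cover
$[0,t]$. The complete steps contribute at most $C\gamma't$, and the last one at most
$2\varrho\le C/K$. After decreasing $b$, this is Eq. (\ref{T1a}).

\section{Geometry of resonances with two time scales}

The weak concavity in Eq. (\ref{conv}) creates two difficulties. The constants of the usual
confinement argument deteriorate as $\eps\to0$. Moreover, repeating a confinement estimate over
successive time intervals gives a drift rate $\gamma/\eps$ for $G$, instead of $\gamma$. We overcome
the first by working in frequency space, and the second by applying the confinement argument again
to the precession rates alone. The tool is the following version of Nekhoroshev's exit mechanism
\cite{Nek,BGG}, which holds in any dimension $d$ and makes no use of energy conservation.

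\head{Lemma 2.} {\it Let $K,M\ge1$ and $\alpha>0$, and let $\omega(t)\in\mathbb R^d$ be continuous
on a compact interval. Suppose that
\begin{equation}
|\Delta\omega|\le M\left(|\Pi_\Lambda\Delta\omega|+\alpha\right)
\label{hyp}
\end{equation}
on every subinterval throughout which $\omega$ is $(\alpha,K)$-nonresonant modulo a subspace
$\Lambda$ spanned by vectors of $Z_K$ (including $\Lambda=\{0\}$). Put $\Theta=7dMK^d$ and
$\bar\alpha=\alpha\Theta^{d+1}$. Then the interval splits into at most $d+1$ consecutive pieces.
On each piece, $\omega$ stays within $\bar\alpha$ of its initial value and is
$(\alpha,K)$-nonresonant modulo a fixed $\Lambda$. This $\Lambda$ has a basis of vectors $k\in Z_K$
with $|k\cdot\omega|\le\bar\alpha$ at the start of the piece.}

\vskip 0.2cm
\noindent{\it Proof.} Put $\alpha_j=\alpha\Theta^j$. For $1\le j\le d$, let $\lambda_j(t)$ be the
least $\lambda$ such that $Z_K$ contains $j$ independent vectors with
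$|k\cdot\omega(t)|\le\lambda$. These functions are continuous, and we set $\lambda_{d+1}=\infty$.
At the start $t_0$ of a piece, let $j\ge0$ be the least index with
$\lambda_{j+1}(t_0)\ge\alpha_{j+1}$. If $j\ge1$, then $\lambda_j(t_0)<\alpha_j$. In every case, the
vectors of $Z_K$ with $|k\cdot\omega(t_0)|\le\alpha_j$ span a subspace $\Lambda$ of dimension $j$,
and $|k\cdot\omega(t_0)|\ge\alpha_{j+1}$ on $Z_K\setminus\Lambda$. The piece ends when $\lambda_j$
first reaches $\alpha_j$. If this does not happen, or if $j=0$, it extends to the end of the
interval.

Consider the initial part of the piece on which
$|\omega(t)-\omega(t_0)|\le\alpha_{j+1}/(2K)$. There
$|k\cdot\omega(t)|\ge\alpha_{j+1}/2>\alpha_j\ge\alpha$ on $Z_K\setminus\Lambda$. Thus $\omega(t)$ is
nonresonant modulo $\Lambda$, and the $j$ independent vectors with
$|k\cdot\omega(t)|\le\alpha_j$ form a basis of $\Lambda$. A nonzero minor of an integer matrix has
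modulus at least one. By Cramer's rule and Hadamard's inequality, a unit vector of $\Lambda$
therefore has coefficients of modulus at most $K^{j-1}$ in this basis. Hence
$|\Pi_\Lambda\omega(t)|\le dK^{d-1}\alpha_j$, and Eq. (\ref{hyp}) yields
\begin{equation}
|\omega(t)-\omega(t_0)|\le3dMK^{d-1}\alpha_j<\frac{\alpha_{j+1}}{2K}.
\end{equation}
By continuity this holds on the whole piece. The next piece starts with $\lambda_j=\alpha_j$, so
its index is at most $j-1$. There are thus at most $d+1$ pieces. $\square$

\vskip 0.3cm
We return to $d=2n$, and write $k=(k',k'')$ and $\omega=(\omega',\omega'')$ according to the
splitting $I=(L,G)$.

\head{Lemma 3.} {\it Let $\Lambda\subset\mathbb R^{2n}$ have a basis in $Z_K$, and put
$\Lambda_0=\{\zeta:(0,\zeta)\in\Lambda\}$.

\point{a} If $(\xi,\zeta)\in\Lambda$, then $\zeta=\zeta'+\zeta''$ with $|\zeta'|\le nK^n|\xi|$ and
$\zeta''\in\Lambda_0$.

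\point{b} If the basis vectors satisfy $|k\cdot\omega|\le\bar\alpha$, then $\Lambda_0$ is spanned by
integer vectors $k''$ with $|k''|\le(n+1)K^{n+1}$ and $|k''\cdot\omega''|\le(n+1)K^n\bar\alpha$.

\point{c} If the increment between two points of ${\cal D}$ obeys
$|\Pi_{\Lambda^\perp}\Delta I|\le C\alpha$, then, uniformly in $\eps$,}
\begin{equation}
|\Delta\omega|\le CK^n\left(|\Pi_\Lambda\Delta\omega|+\alpha\right).
\end{equation}

\noindent{\it Proof.} Select basis vectors $k_1,\dots,k_j$, with $j\le n$, such that
$k_1',\dots,k_j'$ form a basis of the projection of $\Lambda$ on the first factor. Let ${\sf d}$ be
a nonzero $j\times j$ minor of these projected vectors (${\sf d}=1$ if $j=0$), so that
$1\le|{\sf d}|\le K^j$. Cramer's rule gives $\xi=\sum_ic_ik_i'$ with
$|{\sf d}c_i|\le K^{j-1}|\xi|$. Taking $\zeta'=\sum_ic_ik_i''$ proves (a). Apply the same formula to
each remaining basis vector $k$. The vector ${\sf d}(k-\sum_ic_ik_i)$ has zero first component and
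is an integer combination of at most $n+1$ basis vectors, with coefficients of modulus at most
$K^n$. These vectors span $\{0\}\times\Lambda_0$, which proves (b).

For (c), put $U=\Pi_\Lambda\Delta I$ and $\Xi=|\Pi_\Lambda\Delta\omega|+\alpha$, so that
$|\Pi_\Lambda\bar{\sf A}U|\le C\Xi$. Split $U=U_0+U_1$, where
$U_0=(0,\zeta_0)\in\{0\}\times\Lambda_0$ and $U_1=(\xi,\zeta_1)\in\Lambda$ is
$\bar{\sf A}$-orthogonal to $\{0\}\times\Lambda_0$. A factor $\eps$ cancels from this orthogonality
condition, which reads
\begin{equation}
\bar{\sf B}^T\xi+\bar{\sf A}_2\zeta_1\perp\Lambda_0 .
\end{equation}
Write $\zeta_1=\zeta'+\zeta''$ as in (a) and take the scalar product with $\zeta''$. Positivity of
$\bar{\sf A}_2$ gives $|\zeta''|\le C(|\xi|+|\zeta'|)$, and therefore $|U_1|\le CK^n|\xi|$. By Eq.
(\ref{conv}),
\begin{equation}
\begin{split}
\kappa\left(|\xi|^2+\eps|\zeta_1|^2\right)&\le U_1\cdot\bar{\sf A}U_1=U_1\cdot\bar{\sf A}U
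\le CK^n|\xi|\,\Xi,\\
\kappa\eps|\zeta_0|^2&\le U_0\cdot\bar{\sf A}U_0=U_0\cdot\bar{\sf A}U\le C|\zeta_0|\,\Xi .
\end{split}
\end{equation}
Hence $|\xi|+\sqrt\eps\,|\zeta_1|+\eps|\zeta_0|\le CK^n\Xi$. The block structure (\ref{A}) gives
$|\bar{\sf A}U|\le CK^n\Xi$, and (c) follows from
$|\Delta\omega|\le|\bar{\sf A}U|+C\alpha$. $\square$

\vskip 0.3cm
We can now prove Eq. (\ref{T1b}). Put $\alpha=C_1K^{3/2}\sqrt\mu$. If $\alpha>1$, both bounds are
trivial because ${\cal D}$ is bounded, so we assume $\alpha\le1$. We call a time interval
{\it short} if its length is at most $\alpha/\gamma$, and {\it long} if its length is at most
$\alpha/(\eps\gamma)$.

On a short interval, Eq. (\ref{drift}) and Lemma 3(c) show that $\omega(I(t))$ satisfies the
hypothesis of Lemma 2 with $M=CK^n$. By Eq. (\ref{inv}), on such an interval and on each of its
pieces,
\begin{equation}
|\Delta L|\le C\bar\alpha,\qquad\bar\alpha\le CK^{3n(2n+1)}\alpha .
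\label{short}
\end{equation}
At most $1+\gamma t/\alpha$ short intervals cover $[0,t]$, and this gives the first bound in Eq.
(\ref{T1b}).

For the second bound we apply Lemma 2 to $\nu(I(t))\in\mathbb R^n$ on a long interval, with
\begin{equation}
K'=(n+1)K^{n+1},\qquad\alpha'=(n+2)K^n\bar\alpha/\eps .
\end{equation}
To check its hypothesis, suppose that $\nu$ is $(\alpha',K')$-nonresonant modulo
$\Gamma\subset\mathbb R^n$ throughout a subinterval. Cut this subinterval into at most $2/\eps$
short intervals, and each of them into the pieces just obtained. Let $\Lambda$ be the subspace
attached to one piece. Since $\omega''=\eps\nu$, Lemma 3(b) shows that $\Lambda_0$ is spanned by
vectors $k''\in Z_{K'}$ with $|k''\cdot\nu|<\alpha'$ at the start of the piece. Therefore
$\Lambda_0\subset\Gamma$.

By Eqs. (\ref{drift}) and (\ref{short}), the increment of $I$ over the piece is within $C\alpha$ of
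a vector $(\xi,\zeta)\in\Lambda$ with $|\xi|\le C\bar\alpha$. Lemma 3(a) then gives
$|\Pi_{\Gamma^\perp}\Delta G|\le CK^n\bar\alpha$ for that piece. Summing over all pieces, we find
on the whole subinterval
\begin{equation}
|\Delta L|+|\Pi_{\Gamma^\perp}\Delta G|\le C\alpha' .
\end{equation}
Take the scalar product of $\Delta\nu=-\bar{\sf B}^T\Delta L-\bar{\sf A}_2\Delta G$ with
$\Pi_\Gamma\Delta G$. Positivity of $\bar{\sf A}_2$ yields
$|\Pi_\Gamma\Delta G|\le C(|\Pi_\Gamma\Delta\nu|+\alpha')$, and hence
\begin{equation}
|\Delta\nu|\le C\left(|\Pi_\Gamma\Delta\nu|+\alpha'\right).
\end{equation}
This is the required hypothesis, with $M=C$.

Lemma 2 now gives $|\Delta\nu|\le C(K')^{n(n+1)}\alpha'$ on every long interval. There we also have
$|\Delta L|\le C\bar\alpha/\eps$, so that Eq. (\ref{inv}) implies
\begin{equation}
|\Delta G|\le CK^{n(n+1)^2+n+3n(2n+1)}\,\frac{\alpha}{\eps}=CK^{n^3+8n^2+5n}\,\frac{\alpha}{\eps}.
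\end{equation}
At most $1+\eps\gamma t/\alpha$ long intervals cover $[0,t]$. Since
$n^3+8n^2+5n+3/2\le\ell$, the second bound in Eq. (\ref{T1b}) follows. The proof of Theorem 1 is
complete.

\section{Energy loss and proof of the lifetime bounds}

An upper bound on $T$ valid for all initial data requires that the radiation of different planets
cannot cancel, even when their periods are commensurable.

\head{Lemma 4.} {\it For Keplerian ellipses with distinct periods, the third time derivative of
$Q_{jk}=\sum_im_ix_i^{\langle j}x_i^{k\rangle}$ does not vanish identically on any interval.}

\vskip 0.2cm
\noindent{\it Proof.} Otherwise $Q_{jk}$, being analytic and bounded on the real line, would be
constant. Let $\Omega_i$ be the mean motions. A circular orbit contributes only the frequencies $0$
and $\pm2\Omega_i$, the latter with nonzero amplitude. These frequencies are distinct for distinct
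planets, so some orbit must be eccentric.

Among the eccentric orbits let $i$ have the smallest mean motion, and let $N$ be a large prime. The
frequency $N\Omega_i$ exceeds those of the circular orbits. If it were equal to $N'\Omega_l$ for
another eccentric orbit, then $N'<N$, and $N$ would be the numerator of $\Omega_l/\Omega_i$ in
lowest terms. This excludes only finitely many primes. The Fourier coefficient of $Q_{jk}$ at
$N\Omega_i$ therefore comes from planet $i$ alone.

The component of $x_i^{\langle j}x_i^{k\rangle}$ with both indices along the normal to that orbit is
$-r_i^2/3$. The coefficient of the $N$-th cosine of the mean anomaly in $r_i^2$ is
$-4a_i^2J_N(Ne_i)/N^2$. It is nonzero for $0<e_i<1$, because the first positive zero of the Bessel
function $J_N$ exceeds $N$ \cite{Watson}. Hence $Q_{jk}$ is not constant. $\square$

\vskip 0.3cm
Non-crossing orbits have distinct periods. By Lemma 4 and compactness, the integral of
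$Q^{(3)}_{jk}Q^{(3)}_{jk}$, at $\mu=0$, over one unit of time is bounded below by a positive
constant for all Keplerian motions starting in $W$, uniformly in small $\eps$. Under the hypotheses
of Theorem 2 we may take $\delta=C\mu c^{-5}$, and Eq. (\ref{R25}) gives
\begin{equation}
\frac{\dd H}{\dd t}=\dd H\cdot R=-\frac{\mu}{5c^5}\left[Q^{(3)}_{jk}Q^{(3)}_{jk}+\O(c^{-1})\right].
\end{equation}
Over each unit of time the solution is within $\O(\mu+\eps)$ of a Keplerian one, by Gronwall's
inequality. Thus $H(t)-H(0)\le-\mu c^{-5}(\kappa t-C)$ while the solution stays in $W$. Since
$H=h_0(L)+\O(\mu+\eps)$, we obtain
\begin{equation}
\mu c^{-5}t\le C\left(|L(t)-L(0)|+\mu+\eps\right).
\label{loss}
\end{equation}

Let $T$ be the supremum of the times up to which the solution stays in $W$ and the displacement, of
$L$ in case (A) or of $I$ in case (B), is less than $\eta$. Equation (\ref{loss}) gives
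$T\le C\eta c^5/\mu$. We must show that the displacement at time $T$ equals $\eta$. In case (B) this
follows from the margin, once $\eta_0<\eta_1$.

In case (A), rotation invariance of $H$ shows that the total angular momentum changes by at most
$C\delta T\le C\eta$. By the triangle inequality,
\begin{equation}
\sum_i\left(L_i(T)-G_i(T)\right)\le{\cal C}(T)\le{\cal C}(0)+C\eta .
\end{equation}
The terms of this sum are non-negative. Multiplying them by a common factor, if necessary, and
replacing $L(T)$ by $L(0)$ produces a point of $S$ within $C\eta$ of $I(T)$. If $C\eta_0<\eta_1$,
the solution cannot leave $W$ at time $T$, and so the displacement is again $\eta$.

It remains to bound $T$ from below. In case (A) we have
$(\mu+\eps)^{-\beta}\ge2^{-\beta}\min(\mu^{-\beta},c^{2\beta})$. The hypothesis on $\ln c$ then
makes the exponential in Eq. (\ref{T1a}) $\O(c^{-5})$, so that
\begin{equation}
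\eta\le C\left[(\mu+\eps)^\beta+\mu c^{-5}T\right].
\end{equation}
In case (B), Eq. (\ref{T1b}) with $K=\lceil5\ln c/b\rceil$ gives
\begin{equation}
\eta\le C(\ln c)^\ell\left[c^2\sqrt\mu+\mu c^{-5}T\right].
\end{equation}
In each inequality the first term on the right is at most $\eta/2$, provided that the constant in
the hypotheses of Theorem 2 is large enough. This proves both lower bounds and completes the proof.

\section{Concluding remarks and open problems}

For the 2.5PN planetary equations, in the two regimes of Theorem 2, the stability time is the
radiation time $c^5/\mu$ known for a single binary \cite{Peters}. Resonances among the planets can
shorten it by at most a constant factor in the first regime, and by at most a power of $\ln c$ in
the second. Neither resonances nor interference of the emitted waves can lengthen it by more than a
constant factor. Any further term of the size allowed in Theorem 2, whether local or hereditary,
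leaves these conclusions unchanged.

The theorems concern post-Newtonian equations of motion. To transfer them to solutions of
Einstein's equations one would need the bound on $R$ over the whole lifetime, which we have not
proved. As in the Newtonian theorems, the smallness conditions are asymptotic. We have not computed
the constants, and we make no numerical claim about the solar system, for which $\mu c^4$ is in any
case very large.

Two questions seem to us the natural next ones. The first is whether the logarithm in case (B) is
really present for the gravitational interaction, as it is in the model of Sec. IV. The second
concerns highly inclined systems with $c^{-4}\lesssim\mu\ll c^{-2}$. There precession still
dominates the secular torques, but it is no longer fast compared with the librations in
mean-motion resonances, and our estimate for the eccentricities gives no information.

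\end{document}
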